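\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\setlist[enumerate]{label=\textup{(\roman*)}}
\renewcommand{\P}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\PP}{\mathscr P\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\T}{\mathcal T}
\renewcommand{\S}{\mathcal S}
\renewcommand{\L}{\mathscr L}
\newcommand{\R}{\mathscr R}
\renewcommand{\H}{\mathscr H}
\newcommand{\J}{\mathscr J}
\newcommand{\ze}{\zeta}
\newcommand{\sm}{\setminus}
\newcommand{\degrc}{\deg_{\mathrm{rc}}}
\newcommand{\rank}{\operatorname{rank}}

\title{Transformation degrees of diagram monoids,\\ their ideals and their quotients}
\author{Claude}
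\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an exact formula for the minimum transformation degree of a class of finite monoids whose minimal ideal is a rectangular band. It specialises to the known results on Rhodes semisimple semigroups, on rectangular bands, and on diagram monoids. From it we obtain the degree of every homomorphic image of every ideal of the partition, partial Brauer, planar partition, Motzkin, Brauer and Temperley--Lieb monoids, and of every semigroup between the Motzkin and partition monoids. We also find the least index of a faithful right congruence on the Brauer monoid $\B_{2k}$, for $k\geq2$. It equals $1+(k^2+k+1)(2k-1)!!$ with the single exception of $\B_6$, where it is $181$.
\end{abstract}

\tableofcontents

\section{Introduction}

By Cayley's Theorem, a finite semigroup $S$ embeds in some full transformation monoid $\T_n$. The least such $n\geq1$ is the \emph{degree} of $S$, written $\deg(S)$. Finding it is already hard for groups, so for a class of semigroups one hopes for a reduction to questions about maximal subgroups. Easdown \cite{Easdown} and Schein \cite{Schein} found such reductions for inverse semigroups.

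Three more recent papers go beyond the inverse case, each by a different method. Cameron et al.~\cite{CEF} determined the degree of a rectangular band. Margolis and Steinberg \cite{MS} gave a general formula for Rhodes semisimple semigroups, and proved separately that $\deg(\T_n^{\rm op})=2^n$. Finally, Cirpons, East and Mitchell \cite{CEM} found the degrees of the diagram monoids $\P_n$, $\PB_n$, $\PP_n$, $\M_n$, $\B_n$ and $\TL_n$, which are not Rhodes semisimple. For instance, they showed that
\begin{equation}\label{eq:CEM}
\deg(\P_n)=1+p_0+p_1+p_2=1+\frac{B(n+2)-B(n+1)+B(n)}2\qquad\text{for $n\geq2$,}
\end{equation}
where $p_r$ counts projections of rank $r$, and $B(n)$ is a Bell number. They also drew attention to the absence of a general theory covering such monoids. For linear and relational representations of diagram monoids, see \cite{EJK}.

Our first result, Theorem \ref{thm:main}, is a single formula containing all of the above. It concerns monoids whose minimal ideal is a rectangular band, and whose congruences can be detected close to that ideal, in a sense made precise in Section \ref{sect:general}. Regularity is not assumed. The formula reads
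\[
\deg(S)=\min_{m\geq1}\Big(\pi(m)+\sum_e d_e(m)\Big).
\]
Here $m$ is the number of minimal sub-acts in a representation, $\pi(m)$ is their least total size, and $d_e(m)$ is found by optimising over suitably coloured permutation representations of the maximal subgroup at the idempotent $e$. We make no claim about monoids outside this class.

We then strengthen the main results of \cite{CEM} in three ways.
\begin{itemize}
\item Theorem \ref{thm:quot} gives the degree of \emph{every homomorphic image of every ideal} in each of the six families; see Table \ref{tab:quot}. The degree formulae of \cite{CEM} are the case of the whole monoid and the trivial congruence. For example, \eqref{eq:CEM} remains true for every ideal of $\P_n$ containing an element of rank $2$. On the other hand, one quotient of $\P_n$ has degree $1+p_0+2p_2$. For $n=5$ this is $373$, although $\deg(\P_5)=364$.
\item Theorem \ref{thm:between} gives the degree of every subsemigroup of $\P_n$ containing the Motzkin diagrams of rank at most $2$. Four of these semigroups are covered by \cite[Theorem 4.1]{CEM}.
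\item The least degree of a faithful action on the classes of a right congruence is denoted $\degrc$. It was shown in \cite{CEM} to equal the degree in all six families, apart from $\B_n$ with $n$ even. In that case only the computed value $\degrc(\B_4)=22$ was given. Theorem \ref{thm:rc} settles it for all even $n\geq4$; see Table \ref{tab:rc}. There is an exception at $n=6$, caused by a particular configuration on six points.
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllll}
\hline
 & $\xi=\Delta$ & $\xi=\R$ & $\xi=\L$ & $\xi=\nabla$\\
\hline
$q<c$ & $1+p_z+\delta p_q+hp_c$ & $2+\delta p_q+hp_c$ & $p_z+\delta p_q$ & $1+\delta p_q$\\
$q=c$, $N\neq Z$ & $1+p_z+2hp_c$ & $2+2hp_c$ & $p_z+cp_c$ & $1+\delta p_q$\\
$q=c$, $N=Z$ & $1+p_z+hp_c$ & $2+hp_c$ & $p_z$ & $1+\delta p_q$\\
$q>c$ & -- & -- & -- & $1+\delta p_q$\\
\hline
\end{tabular}
\caption{Degrees of quotients by the congruence $\sigma(q,N,\xi)$ of Theorem \ref{thm:EMRT}. Here $\delta=\deg(G_q/N)$, and $z$, $c$, $Z$, $h$ are listed in Table \ref{tab:data}. The last column can also be deduced from \cite{MS}.}
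\label{tab:quot}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{lrrrr}
\hline
$n$ & 4 & 6 & 8 & 10\\
\hline
$\deg(\B_n)$ & 19 & 151 & 1576 & 19\,846\\
$\degrc(\B_n)$ & 22 & 181 & 2206 & 29\,296\\
\hline
\end{tabular}
\caption{The two degrees of even Brauer monoids. The first row is from \cite{CEM}.}
\label{tab:rc}
\end{table}

Several ingredients are borrowed. Dividing an act according to $\J$-classes, and passing to the Green's quotient of an induced act, come from \cite{MS,Steinberg}. The colours play the same role as in \cite{CEF}. Our flat elements are modelled on the retractable ideals of \cite{EMRT}, and the idea of testing faithfulness on a few pairs is taken from \cite{CEM}. The new step is to let induced acts fall into several minimal sub-acts, as directed by the colours, and to prove that no other construction does better.

Section \ref{sect:prelim} fixes notation, and Section \ref{sect:general} proves the general formula. The three results listed above occupy Sections \ref{sect:quot}, \ref{sect:between} and \ref{sect:B}. Sections \ref{sect:quot} and \ref{sect:B} rely on the classification of congruences in \cite{EMRT}. No proof depends on computer calculation.

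\section{Preliminaries}\label{sect:prelim}

All semigroups are finite, and ideals are non-empty. For Green's relations, Green's Lemma and stability, see \cite[Appendix A]{RS}. Trivial and universal relations are written $\Delta$ and $\nabla$, and $\mathbf m=\{1,\ldots,m\}$.

\subsection{Semigroups and actions}

Let $S$ be a monoid. An \emph{act} is a finite non-empty set with a right action of $S$ in which $1$ acts as the identity. Any faithful semigroup action on a set $X$ restricts to a faithful act $X1$, so $\deg(S)$ is the least size of a faithful act. Likewise, $\degrc(S)$ is the least size of a faithful act of the form $xS$. If a semigroup $T$ is not a monoid, then an embedding $T\to\T_n$ misses the identity map, and so $\deg(T^1)=\deg(T)$.

For an idempotent $e$, let $I(e)$ be the set of elements strictly $\J$-below $e$. By stability, the $\R$-, $\L$- and $\H$-classes of $e$ are
\[
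R_e=eS\sm I(e),\qquad L_e=Se\sm I(e)\qquad\text{and}\qquad G_e=eSe\sm I(e).
\]
The group $G_e$ acts freely on the left of $R_e$, and the orbits are the $\H$-classes. We write $\ell_e$ for their number. For $a\in R_e$ we choose $a'\in L_e$ with $aa'=e$.

Call $a,b\in R_e$ \emph{parallel} if $as\in R_e\Leftrightarrow bs\in R_e$ for all $s\in S$. Since $as\in R_e$ if and only if $asv\in G_e$ for some $v\in Se$, it is equivalent to require that
\begin{equation}\label{eq:par}
av\in G_e\ \Leftrightarrow\ bv\in G_e\qquad\text{for all $v\in Se$.}
\end{equation}
Any two $\H$-related elements are parallel. We call $e$ \emph{reduced} if the converse holds in $R_e$; an equivalent condition appears in \cite{MS}.

For an act $X$, put $X_e=Xe\sm XI(e)$. This is a possibly empty $G_e$-set, and we call $X_eR_e$ the \emph{layer} of $X$ at $e$.

\begin{lemma}\label{lem:layer}
Let $X$ be an act, and $e$ an idempotent.
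\begin{enumerate}
\item For $y\in X_e$ and $a\in eS$, we have $ya\notin XI(e)$ if and only if $a\in R_e$.
\item Layers at idempotents from different $\J$-classes are disjoint.
\item If $ya=wb$, with $y,w\in X_e$ and $a,b\in R_e$, then $a$ and $b$ are parallel. If $e$ is reduced, then $|X_eR_e|=|X_e|\ell_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). If $a\notin R_e$, then $a\in I(e)$. If $a\in R_e$ and $ya\in XI(e)$, then $y=yaa'\in XI(e)$, a contradiction.

(ii). Suppose $x=ya=wb$, with $y\in X_e$, $a\in R_e$, $w\in X_f$ and $b\in R_f$. Then $x=xa'ab'b$. By (i), the element $a'ab'b$ of $SeS$ is not in $I(e)$, and so $e\leq_\J f$. By symmetry, $f\leq_\J e$.

(iii). For the first claim, apply (i) to $yas=wbs$. For the second, every point of the layer has the form $ya$ with $a$ in a fixed set of $\H$-class representatives. If $ya=wb$ for representatives $a,b$, then $a=b$, and multiplying by $a'$ gives $y=w$.
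\end{proof}

From now on the minimal ideal $K$ of $S$ is assumed to be a rectangular band. We fix $\ze\in K$, and put
\[
L=S\ze\qquad\text{and}\qquad R=\ze S.
\]
Then $\ze S\ze=\{\ze\}$, and $k=(k\ze)(\ze k)$ for all $k\in K$. We call $s\in S$ \emph{flat} if $|sL|=|Rs|=1$. The flat elements form an ideal containing $K$.

\subsection{Diagram monoids}\label{subsect:D}

The \emph{partition monoid} $\P_n$ consists of the set partitions of $\{1,\ldots,n\}\cup\{1',\ldots,n'\}$, drawn on an upper and a lower row. To form $ab$, one stacks $a$ above $b$ and records the connections between the outer rows. A block meeting both rows is a \emph{transversal}, and $\rank(a)$ is the number of these. Blocks have size at most $2$ in the \emph{partial Brauer monoid} $\PB_n$, and exactly $2$ in the \emph{Brauer monoid} $\B_n$. The planar elements of $\P_n$, $\PB_n$ and $\B_n$ form the \emph{planar partition monoid} $\PP_n$, the \emph{Motzkin monoid} $\M_n$ and the \emph{Temperley--Lieb monoid} $\TL_n$, respectively.

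Let $M$ be one of these six monoids. The following facts can be found in \cite[Section 2]{EMRT} and \cite[Section 2]{CEM}. Swapping the rows gives an involution $a\mapsto a^*$ with $aa^*a=a$. The \emph{projection} $a^*a$ records the lower half of $a$: that is, the partition induced on the lower row, together with which of its parts belong to transversals. Two elements are $\L$-related precisely when they have the same lower half. The $\J$-classes are the non-empty sets $D_r=\{a\in M:\rank(a)=r\}$, and they form a chain. We write $I_{<r}$ for the set of elements of rank less than $r$, and $p_r$ for the number of $\L$-classes in $D_r$. Formulae for $p_r$ are in \cite[Proposition 4.6]{DDE}. If $z$ is the least rank, then $K=D_z$ is a rectangular band.

Let $e_r\in D_r$ have transversals $\{i,i'\}$ for $i\leq r$. In $\B_n$ and $\TL_n$ its other vertices are paired consecutively in each row; in the other families they are singletons. We take $\ze=e_z$. The group $G_r=G_{e_r}$ is trivial in the planar families, and is $\S_r$ otherwise.

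\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\hline
$M$ & $z$ & $c$ & $G_c$ & $|\Lambda|$ & $Z$ & $h$\\
\hline
$\P_n$, $\PB_n$ & 0 & 2 & $\S_2$ & 2 & $\S_2$ & 1\\
$\PP_n$, $\M_n$ & 0 & 2 & 1 & 2 & 1 & 1\\
$\B_n$, $n$ even & 0 & 4 & $\S_4$ & 3 & $V_4$ & 3\\
$\B_n$, $n$ odd & 1 & 3 & $\S_3$ & 3 & 1 & 3\\
$\TL_n$, $n$ even & 0 & 4 & 1 & 2 & 1 & 1\\
$\TL_n$, $n$ odd & 1 & 3 & 1 & 2 & 1 & 1\\
\hline
\end{tabular}
\caption{Parameters of the six families; $V_4$ is the normal Klein subgroup of $\S_4$.}
\label{tab:data}
\end{table}

Table \ref{tab:data} defines a \emph{critical rank} $c$. \emph{We always assume that $n\geq c$}, which is the range considered in \cite{CEM}. Every $s\in I_{<c}$ is flat. Indeed, for $x\in R$, the product $xs$ retains the lower non-transversals of $s$, and all its other lower vertices lie in a single block. So $xs$ does not depend on $x$, and dually for $L$.

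Put $\Lambda=e_cL$. Its elements correspond to the two partitions of $\{1,2\}$ when $c=2$. In $\B_n$ they correspond to the three maximal matchings of $\{1,\ldots,c\}$, and in $\TL_n$ to the two of these that give planar diagrams. In particular, $|Re_c|=|\Lambda|\geq2$. We write $Z$ for the kernel of the action of $G_c$ on $\Lambda$; by the involution, it is also the kernel on $Re_c$. Finally, $h$ is the least index of a subgroup of $G_c$ that is intransitive on $\Lambda$.

\section{A general formula for the degree}\label{sect:general}

Throughout this section, $S$ is a monoid whose minimal ideal $K$ is a rectangular band. An idempotent $e\notin K$ is \emph{shallow} if:
\begin{itemize}[leftmargin=12mm]
\item[(S1)] every element of $I(e)$ is flat, and
\item[(S2)] $Ra=Rb$ whenever $a,b\in R_e$ are parallel.
\end{itemize}
Condition (S2) is automatic if $|R|=1$. It is also automatic if $e$ is reduced, since $a\mathrel\L b$ implies $Ra=Rb$.

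A \emph{test set} is a set $E$ of shallow idempotents, from distinct $\J$-classes, such that every non-trivial congruence on $S$ contains a pair of distinct elements of one of these types:
\begin{itemize}[leftmargin=12mm]
\item[(T1)] a pair from $R$;
\item[(T2)] a pair from $eL$, for some $e\in E$;
\item[(T3)] a pair $(e,s)$, with $e\in E$ and $s\in eSe$.
\end{itemize}

We now define the terms of the formula. For $m\geq1$, let
\[
\pi(m)=\min\big\{|R/\theta_1|+\cdots+|R/\theta_m|:\theta_1\cap\cdots\cap\theta_m=\Delta\big\},
\]
where the $\theta_i$ range over the congruences of the act $R$. If $|R|=1$, or if all non-trivial congruences of $R$ share a non-trivial pair, then some $\theta_i$ must be trivial, and so
\begin{equation}\label{eq:pi}
\pi(m)=|R|+m-1.
\end{equation}

Let $e\notin K$ be an idempotent, and put
\[
U_e=\{s\in eSe: us=ue\text{ and }su=eu\text{ for all }u\in I(e)\}.
\]
An \emph{$m$-coloured $G_e$-set} is a finite, possibly empty, right $G_e$-set $Y$ with a map $\chi:Y\times eL\to\mathbf m$ such that $\chi(yg,u)=\chi(y,gu)$ for all $g\in G_e$. It is \emph{admissible} if:
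\begin{itemize}[leftmargin=12mm]
\item[(A1)] for distinct $u,v\in eL$, there is $y\in Y$ with $\chi(y,u)\neq\chi(y,v)$;
\item[(A2)] $U_e\cap G_e$ acts faithfully on $Y$, and $Y\neq\varnothing$ if $U_e\not\subseteq G_e$.
\end{itemize}
The \emph{profile} of $(y,a)\in Y\times R_e$ is the function
\[
[y,a]:Se\to Y\sqcup\mathbf m\qquad\text{given by}\qquad
[y,a](v)=\begin{cases}y(av)&\text{if $av\in G_e$}\\ \chi(y,av\ze)&\text{otherwise.}\end{cases}
\]
The \emph{weight} of $(Y,\chi)$ is the number of distinct profiles. Let $d_e(m)$ be the least weight of an admissible $m$-coloured $G_e$-set, or $\infty$ if there is none.

\begin{thm}\label{thm:main}
Let $S$ be a finite monoid whose minimal ideal is a rectangular band. If $E$ is a test set for $S$, then
\[
\deg(S)=\min_{m\geq1}\Big(\pi(m)+\sum_{e\in E}d_e(m)\Big).
\]
If $e\in E$ is reduced, then $d_e(m)$ is $\ell_e$ times the least size of an admissible $m$-coloured $G_e$-set.
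\end{thm}

The last assertion follows from the next lemma. The two inequalities are proved in Sections \ref{subsect:up} and \ref{subsect:low}.

\begin{lemma}\label{lem:profile}
If $[y,a]=[w,b]$, then $a$ and $b$ are parallel. If $e$ is reduced, then $(Y,\chi)$ has weight $|Y|\ell_e$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:par}. Since $[yg,a]=[y,ga]$ for $g\in G_e$, each profile is $[y,a]$ for some $a$ in a fixed set of $\H$-class representatives. If $e$ is reduced, then the profile determines $a$. It then determines $y=[y,a](a')$ as well.
\end{proof}

\subsection{Upper bound}\label{subsect:up}

Fix $m$ for which all the $d_e(m)$ are finite. Choose $\theta_1,\ldots,\theta_m$ attaining $\pi(m)$. For each $e\in E$, choose an admissible coloured set of weight $d_e(m)$, and let $P_e$ be its set of profiles. Put
\[
B=R/\theta_1\sqcup\cdots\sqcup R/\theta_m\qquad\text{and}\qquad X=B\sqcup\bigsqcup_{e\in E}P_e.
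\]
Write $\langle r\rangle_i$ for the class of $r\in R$ in the $i$th summand of the act $B$. We extend the action from $B$ to $X$ by setting, for $[y,a]\in P_e$,
\begin{equation}\label{eq:action}
[y,a]s=\begin{cases}[y,as]&\text{if $as\in R_e$}\\ \langle\ze as\rangle_{\chi(y,as\ze)}&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}
The rule \eqref{eq:action} makes $X$ a faithful act, of size $\pi(m)+\sum_{e\in E}d_e(m)$.
\end{prop}

\begin{proof}
To see that the rule is well defined, suppose $[y,a]=[w,b]$. Then $a$ and $b$ are parallel, so the same case applies to both. In the first case we use $[y,as](v)=[y,a](sv)$. In the second, the colour $\chi(y,as\ze)=[y,a](s\ze e)$ depends only on the profile, while (S1) and (S2) give
\[
\{\ze as\}=Ras=Rbs=\{\ze bs\}.
\]

Next we check that $([y,a]s)t=[y,a](st)$. This is clear when $as\in R_e$. Otherwise $as$ is flat, so that $ast\ze=as\ze$, and both sides equal $\langle\ze ast\rangle_{\chi(y,as\ze)}$. The identity acts trivially, so $X$ is an act.

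Let $\kappa$ be the kernel of the action. Since $\langle\ze\rangle_ir=\langle r\rangle_i$ for $r\in R$, it contains no pair of type (T1). For $u\in eL$, the point $[y,e]u$ lies in summand $\chi(y,u)$ of $B$. So by (A1), it contains no pair of type (T2).

Suppose $\kappa$ contains a pair $(e,s)$ of type (T3), and choose one with $e$ minimal in the $\J$-order. The congruence $\Delta\cup(\kappa\cap(I(e)\times I(e)))$ contains no pair of any of the three types, so it is trivial. But it contains $(ue,us)$ and $(eu,su)$ for all $u\in I(e)$. Hence $s\in U_e$. If $s\in G_e$, then (A2) gives $y$ with $ys\neq y$, and evaluating at $e$ shows that $[y,e]s\neq[y,e]$. If $s\notin G_e$, then (A2) gives some $y$, and $[y,e]s\in B$. Either way $[y,e]s\neq[y,e]e$, a contradiction. Thus $\kappa$ is trivial.
\end{proof}

\subsection{Lower bound}\label{subsect:low}

\begin{prop}\label{prop:low}
Let $X$ be a faithful act, and put $m=|X\ze|$. Then $|XK|\geq\pi(m)$, and $|X_eR_e|\geq d_e(m)$ for every shallow idempotent $e$.
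\end{prop}

\begin{proof}
Write $X\ze=\{x_1,\ldots,x_m\}$. The sub-acts $x_iR$ of $XK$ are disjoint, since $x_iR\ze=\{x_i\}$. Let $\theta_i$ be the kernel of the map $R\to x_iR:r\mapsto x_ir$. As $xr=(x\ze)r$ for all $x\in X$ and $r\in R$, faithfulness gives $\bigcap\theta_i=\Delta$. Hence $|XK|\geq\pi(m)$.

Now let $Y=X_e$, and define $\chi$ by $yu=x_{\chi(y,u)}$ for $y\in Y$ and $u\in eL$. We claim that this coloured $G_e$-set is admissible.

For (A1), let $u,v\in eL$ be distinct. By faithfulness there is $y\in Xe$ with $yu\neq yv$. If $y=xt$ with $t\in I(e)$, then $tu=tv$ by (S1), which is impossible. So $y\in Y$.

For (A2), let $s\in U_e\sm\{e\}$. By faithfulness there is $y\in Xe$ with $ys\neq y$. If $y=xt$ with $t\in I(e)$, then $ys=xts=xte=y$. So again $y\in Y$, and both parts of (A2) follow.

Finally, the point $x=ya$ determines the profile $[y,a]$. Indeed, by Lemma \ref{lem:layer}(i), the value of $[y,a]$ at $v$ is $xv$ if $xv\in Y$, and is otherwise the index $i$ with $xv\ze=x_i$. So $|X_eR_e|$ is at least the weight of $(Y,\chi)$.
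\end{proof}

By Lemma \ref{lem:layer}, the layers at the members of $E$ are disjoint from each other and from $XK$. Adding the inequalities of Proposition \ref{prop:low} completes the proof of Theorem \ref{thm:main}.

\subsection{Earlier results as special cases}\label{subsect:ex}

\emph{Rhodes semisimple monoids.} Suppose $S$ has a zero, so that every non-zero idempotent is shallow. Rhodes semisimplicity means that for distinct $a,b\in S$ there are $x,y$ in some regular $\J$-class $J$ such that $xay\neq xby$, and at least one of these lies in $J$. The other is then either $\H$-related to it or below $J$, and Green's Lemma turns the pair into one of type (T3). So we obtain a test set by choosing an idempotent from each non-zero regular $\J$-class. Colours are of no benefit, since (A1) is vacuous, and hence $\deg(S)=1+\sum_ed_e(1)$. This is a form of the main theorem of \cite{MS}. That theorem is stated for partial actions, which one recovers by adjoining an identity and a zero where they are missing.

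\medskip\noindent
\emph{Rectangular bands.} Let $S=K^1$, where $|K|>1$. Then $\{1\}$ is a test set, and $U_1=\{1\}$. Every equivalence on $R$ is a congruence, so $\pi(m)$ is the least sum of $m$ positive integers with product at least $|R|$. Also, $d_1(m)$ is the least $d\geq0$ with $m^d\geq|L|$. This gives the formula of \cite{CEF} in the form
\begin{equation}\label{eq:band}
\deg(K)=\min\{d+n_1+\cdots+n_m: m^d\geq|L|,\ n_1\cdots n_m\geq|R|\},
\end{equation}
where $d\geq0$ and $m,n_i\geq1$. It also holds, trivially, when $|K|=1$.

\medskip\noindent
\emph{The monoid $\T_n^{\rm op}$, for $n\geq2$.} Here $L$ is the set of constant maps, and $|R|=1$. An idempotent $e$ with image $\{1,2\}$ is shallow and reduced, with $\ell_e=2^{n-1}-1$ and $U_e=\{e\}$. Every non-trivial congruence identifies the two elements of $eL$, so $\{e\}$ is a test set. As $G_e$ swaps these two elements, (A1) requires $m\geq2$ and $|Y|\geq2$, and these values suffice. So the degree is $2+2(2^{n-1}-1)=2^n$, as in \cite{MS}.

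\section{Ideals and quotients of diagram monoids}\label{sect:quot}

Let $M$ be any of the monoids in Table \ref{tab:data}. Given a rank $q>z$, a normal subgroup $N$ of $G_q$, and one of the relations $\xi\in\{\Delta,\L,\R,\nabla\}$ on $K$, define
\begin{align*}
\sigma(q,N,\xi)=\Delta&\cup\{(uv,ugv):u\in L_{e_q},\ g\in N,\ v\in R_{e_q}\}\\
&\cup\{(a,b)\in I_{<q}\times I_{<q}:(a\ze a,b\ze b)\in\xi\}.
\end{align*}
On $D_q$ this relation is contained in $\H$. On $I_{<c}$, the map $a\mapsto a\ze a$ is the retraction onto $K$ used in \cite{EMRT}. In this notation, \cite[Theorems 5.4, 6.1, 7.3, 8.4 and 9.1]{EMRT} read as follows.

\begin{thm}[East, Mitchell, Ru\v skuc and Torpey]\label{thm:EMRT}
The non-universal congruences on $M$ are precisely the relations $\sigma(q,N,\xi)$ for which $\xi=\nabla$, or $q<c$, or both $q=c$ and $N\leq Z$.
\end{thm}

The main result of this section is the following.

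\begin{thm}\label{thm:quot}
Let $I$ be an ideal of $M$, let $\sigma$ be a non-universal congruence on the semigroup $I$, and put $T=I/\sigma$.
\begin{enumerate}
\item If $D_c\subseteq I$, then $\sigma$ is the restriction of a congruence $\sigma(q,N,\xi)$ with $D_q\subseteq I$, and $\deg(T)$ is given by Table \ref{tab:quot}.
\item If $D_c\not\subseteq I$, then either $T$ is a rectangular band, or it has just one $\J$-class besides its minimal ideal $\overline K$. In the latter case, if $G$ is a maximal subgroup of that class, then
\[
\deg(T)=\deg(\overline K)+|G|\,p_{c/2}.
\]
In both cases the degree of the rectangular band is given by \eqref{eq:band}.
\end{enumerate}
\end{thm}

The trivial congruence has $N=1$ and $\xi=\Delta$, with $q$ the second smallest rank. Table \ref{tab:quot} then returns the formulae of \cite{CEM}. For example, $\deg(\B_n)$ is $1+p_1+3p_3$ for odd $n$, and $1+p_0+2p_2+3p_4$ for even $n$.

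\subsection{Preliminaries}

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item Every idempotent of $M\sm K$ is reduced.
\item If $I$ is an ideal containing $D_c$, then the only equivalences on $R$ compatible with right multiplication by $I$ are $\Delta$ and $\nabla$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $e\in D_r$ be an idempotent, with $r>z$. Write $a\approx b$ if $uav\in I_{<r}\Leftrightarrow ubv\in I_{<r}$ for all $u,v\in M$. This is a congruence having $I_{<r}$ as a class. It therefore equals some $\sigma(r,N,\nabla)$, and is contained in $\H$ on $D_r$.

For $a\in R_e$, stability shows that $uav\in D_r$ if and only if both $ua\in D_r$ and $av\in D_r$. The first condition does not depend on $a$, since $ua\mathrel\R ue$. Hence parallel elements are $\approx$-related, and so $\H$-related.

(ii). First let $I=M$. A compatible equivalence $\theta$ is the restriction to $R$ of the congruence
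\[
\Delta\cup\{(a,b)\in K\times K:a\ze=b\ze,\ (\ze a,\ze b)\in\theta\}
\]
on $M$. So it is $\Delta$ or $\nabla$, by Theorem \ref{thm:EMRT}.

For general $I$, the relation $\{(x,y)\in R\times R:xs=ys\text{ for all }s\in I\}$ is compatible with $M$. It is not universal, as $|Re_c|\geq2$, so it is trivial. Now suppose $\theta$ is compatible with $I$, and relates distinct $x$ and $y$. The pairs $(xs,ys)$, for $s\in I$, belong to $\theta$ and generate a non-trivial equivalence compatible with $M$. Hence $\theta=\nabla$.
\end{proof}

Let $a\mapsto\bar a$ be a homomorphism from an ideal $I$ onto a semigroup $T$. The minimal ideal of $T$ is the rectangular band $\overline K$.

\begin{lemma}\label{lem:image}
Every other $\J$-class of $T$ has the form $\overline{D_r}$, where $\overline{D_r}\cap\overline{I_{<r}}=\varnothing$. Its idempotents are reduced, and it contains $p_r$ $\L$-classes.
\end{lemma}

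\begin{proof}
By regularity, each $D_r\subseteq I$ is a $\J$-class of $I$, and so maps into a $\J$-class of $T$. Given a $\J$-class $J\neq\overline K$, take the least $r$ with $\overline{D_r}\subseteq J$, and let $e\in D_r$ be any idempotent. Since $T\bar eT=\overline{D_r}\cup\overline{I_{<r}}$, we have $J=\overline{D_r}$ and $I(\bar e)=\overline{I_{<r}}$.

Thus, an element of $eM=eI$ lies in $R_e$ if and only if its image lies in $R_{\bar e}$. By \eqref{eq:par}, elements $a,b\in R_e$ are parallel if and only if $\bar a,\bar b$ are. Lemma \ref{lem:M}(i) now shows that $\bar e$ is reduced, with $\ell_{\bar e}=p_r$. Finally, every $\R$-class in $J$ is $R_{\bar e}$ for some such $e$.
\end{proof}

Because $M$ has an involution, the left-right dual of Lemma \ref{lem:image} holds too. Congruences on ideals of diagram monoids were classified by East and Ru\v skuc \cite{ER}. We need only the following consequence, and include a short proof.

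\begin{lemma}\label{lem:extend}
If $I$ is an ideal containing $D_c$, then every non-universal congruence $\sigma$ on $I$ is the restriction of a congruence $\sigma(q,N,\xi)$ with $D_q\subseteq I$.
\end{lemma}

\begin{proof}
We show that $\sigma\cup\Delta$ is a congruence on $M$. By duality, right compatibility is enough. Let $(a,b)\in\sigma$ and $s\in M$, and put $x=\overline{as}$ and $y=\overline{bs}$ in $T=I/\sigma$. Since $sI\subseteq I$, we have $xt=yt$ for all $t\in T$. As $T$ is regular, it follows that $x\mathrel\R y$.

If $x\notin\overline K$, then $x$ and $y$ are parallel by \eqref{eq:par}, and so $\H$-related by Lemma \ref{lem:image}. For an idempotent $t$ in their $\L$-class, we obtain $x=xt=yt=y$.

If $x\in\overline K$, then we use Lemma \ref{lem:M}(ii): the restriction of $\sigma$ to $R$ is trivial or universal. It contains $(\ze a,\ze b)$, and hence also $(\ze as,\ze bs)$. So $x=(x\bar\ze)(\bar\ze x)=(y\bar\ze)(\bar\ze y)=y$.

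Thus $\sigma\cup\Delta=\sigma(q,N,\xi)$ for some $q,N,\xi$. If $D_q\not\subseteq I$, then $q>c$. This would force $\xi=\nabla$, and $\sigma$ would be universal.
\end{proof}

\subsection{Large ideals}

\begin{proof}[Proof of Theorem \ref{thm:quot}(i)]
The first assertion is Lemma \ref{lem:extend}. For the second, we apply Theorem \ref{thm:main} to $S=T^1$. Here $I(\bar e_q)=\overline K=K/\xi$ and $G_{\bar e_q}=G_q/N$. Moreover:
\begin{itemize}
\item $\overline L$ is a copy of $L$ if $\xi\in\{\Delta,\R\}$, and is otherwise a single point;
\item $\overline R$ is a copy of $R$, of size $p_z$, if $\xi\in\{\Delta,\L\}$, and is otherwise a single point.
\end{itemize}
By Lemma \ref{lem:M}(ii) and \eqref{eq:pi}, we have $\pi(m)=|\overline R|+m-1$.

Let $E=\{\bar e_q\}$ if $|\overline L|=1$, and $E=\{\bar e_q,\bar e_c\}$ otherwise; in the second case $q\leq c$. The members of $E$ are reduced, by Lemma \ref{lem:image}, and they satisfy (S1). So they are shallow.

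To see that $E$ is a test set, consider a non-trivial congruence on $S$. It is non-trivial on $T$, since otherwise it would relate an adjoined identity to an identity element of $T$. It therefore pulls back to a congruence $\sigma'\supsetneq\sigma$ on $I$, which is described by Lemma \ref{lem:extend}. If $\sigma'$ and $\sigma$ differ on $K$, then $\sigma'$ collapses $R$ or $L$ while $\sigma$ does not. This gives a pair of type (T1) or (T2). Otherwise $\sigma'$ is universal, or has a larger value of $q$, or has the same $q$ and a larger $N$. It then relates $e_q$ to $e_q\ze e_q$ or to an element of $G_q\sm N$, giving a pair of type (T3).

It remains to calculate the numbers $d_e(m)$. We first identify $U_{\bar e_c}$ when $\xi\neq\nabla$. Its elements act on $\overline L$ and $\overline R$ as $\bar e_c$ does. So they are not flat, and hence lie in $G_{\bar e_c}$, and indeed in the image of $Z$. We claim that
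\begin{equation}\label{eq:U}
U_{\bar e_c}=\begin{cases}Z/N&\text{if $q=c$}\\ \{\bar e_c\}&\text{if $q<c$.}\end{cases}
\end{equation}
The first case is clear, since then $I(\bar e_c)=\overline K$. For the second, suppose $1\neq g\in Z$. Then $(q,c)$ is $(1,2)$ or $(2,4)$, and $g$ moves some $q$-subset $A$ of $\{1,\ldots,c\}$. Take $u\in D_q\cap Me_c$ whose transversals end at the lower vertices indexed by $A$. Then $u$ and $ug$ are not $\L$-related, so $\bar u\bar g\neq\bar u$. This proves \eqref{eq:U}.

Each $e\in E$ falls under exactly one of the following cases.

\medskip\noindent\textbf{Case 1:} $e=\bar e_q$, where $q<c$ or $\xi=\nabla$. Now $e$ is flat, so (A1) is vacuous. For $s\in eSe$ and $k\in\overline K$ we have $sk=e\bar\ze k=ek$, and dually $ks=ke$. Thus $U_e=eSe$, and (A2) says that $Y$ is a non-empty faithful $G_q/N$-set. Hence $d_e(m)=\delta p_q$ for all $m$.

\medskip\noindent\textbf{Case 2:} $e=\bar e_c$, where $q=c$ and $\xi=\L$. Again (A1) is vacuous. If $N=Z$, then $Y=\varnothing$ is admissible, and $d_e(m)=0$. Otherwise $N=1$, and $(G_c,Z)$ is $(\S_2,\S_2)$ or $(\S_4,V_4)$. A smallest $G_c$-set on which $Z$ is faithful has size $c$, because $V_4$ acts trivially on $\S_4$-orbits of size at most $3$. So $d_e(m)=cp_c$.

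\medskip\noindent\textbf{Case 3:} $e=\bar e_c$, where $\xi\in\{\Delta,\R\}$. Here $e\overline L$ is a copy of $\Lambda$. Condition (A1) requires some $\chi(y,\cdot)$ to be non-constant. So $m\geq2$, and the stabiliser of $y$ is intransitive on $\Lambda$.

Conversely, an intransitive subgroup $H$ of $G_e$ fixes some $u_0\in\Lambda$, since $|\Lambda|\leq3$. Colour its cosets by $\chi(Hg,u)=1$ if $gu=u_0$, and $\chi(Hg,u)=2$ otherwise. This satisfies (A1), since either $|\Lambda|=2$ or $G_e$ is transitive on $\Lambda$.

If $q<c$ or $N=Z$, then (A2) is vacuous by \eqref{eq:U}, and so $d_e(m)=hp_c$ for all $m\geq2$. Otherwise $Z\neq1$ must also act faithfully, and we claim that $d_e(m)=2hp_c$ for $m\geq2$. This is clear for $\S_2$. In $\S_4$, each intransitive subgroup lies in a dihedral subgroup of order $8$, which contains $V_4$. So one orbit meeting both requirements has size at least $6$, while two separate orbits have total size at least $3+4$. The cosets of $\langle(1\,2),(3\,4)\rangle$ attain $6$.

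\medskip
The minimum in Theorem \ref{thm:main} is therefore attained at $m=1$ if $\xi\in\{\L,\nabla\}$, and at $m=2$ otherwise. Adding up the terms gives Table \ref{tab:quot}.
\end{proof}

\subsection{Small ideals}

\begin{proof}[Proof of Theorem \ref{thm:quot}(ii)]
Suppose $T\neq\overline K$. Then $c$ is even, and $I=K\cup D_r$ with $r=c/2$. Put $e=\bar e_r$. By Lemma \ref{lem:image}, the set $T\sm\overline K$ is a $\J$-class with $p_r\geq2$ $\L$-classes, so $T$ is not a monoid. All elements of $T$ are flat, so $1$ and $e$ are shallow in $S=T^1$.

We claim that $\{1,e\}$ is a test set. As before, a non-trivial congruence relates distinct $x,y\in T$. If both lie in $\overline K$, then $(\bar\ze x,\bar\ze y)$ has type (T1) or $(x\bar\ze,y\bar\ze)$ has type (T2). If neither lies in $\overline K$, and they are not $\H$-related, then by Lemma \ref{lem:image} or its dual we can multiply on one side so that exactly one falls into $\overline K$. So we may assume that $x\notin\overline K$, and that either $y\in\overline K$ or $y\mathrel\H x$. Green's Lemma then gives $u\in eT$ and $v\in Te$ with $uxv=e\neq uyv$, a pair of type (T3).

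As in Case 1 above, $d_e(m)=\deg(G)p_r$ for all $m$, and $\deg(G)=|G|$ since $|G|\leq2$. Also $U_1=\{1\}$, and every equivalence on $\overline R$ is a congruence. So $\pi(m)$ and $d_1(m)$ are as for the rectangular band $\overline K$ in Section \ref{subsect:ex}. The result now follows from Theorem \ref{thm:main} and \eqref{eq:band}.
\end{proof}

\section{Between the Motzkin and partition monoids}\label{sect:between}

The semigroups in this section need not be regular or closed under the involution, and no classification of their congruences is needed. The planar diagrams used in the proof are similar to those in \cite[Section 4.2]{CEM}.

\begin{thm}\label{thm:between}
Let $n\geq2$, and let $T$ be a subsemigroup of $\P_n$ containing every element of $\M_n$ of rank at most $2$. Then
\[
\deg(T)=1+|Q|,\qquad\text{where}\qquad Q=\{a^*a:a\in T,\ \rank(a)\leq2\}.
\]
\end{thm}

\begin{proof}
Let $S=T^1$, regarded as a subsemigroup of $\P_n$. Its minimal ideal is the rectangular band of its elements of rank $0$. We describe partitions by their non-singleton blocks. Let $v_i$ have the block $\{i,1'\}$, and for $i<j$ let $v_{ij}$ have the blocks $\{i,1'\}$ and $\{j,2'\}$. Thus $e_1=v_1$ and $e_2=v_{12}$, while $\ze$ has only singletons. Let $\alpha$ have the block $\{1,2\}$, so that $e_2L=\{\ze,\alpha\}$.

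Let $r\in\{1,2\}$. Any element of rank $r$ can be multiplied into $G_{e_r}$ using the $v_i$, $v_{ij}$ and their reflections. So the elements of $I(e_r)$ have rank less than $r$, and are flat, and $R_{e_r}$ is the set of elements of $e_rS$ of rank $r$. Multiplying only on the left shows that $a\mapsto a^*a$ maps $R_{e_r}$ onto the members of $Q$ of rank $r$. The fibres are the $\H$-classes: if $a^*a=b^*b$, then $a=gb$ for some $g\in e_r\P_ne_r$ of rank $r$, and $g=ab'\in S$. Similarly, $R$ is in bijection with the members of $Q$ of rank $0$. Therefore
\[
|Q|=|R|+\ell_{e_1}+\ell_{e_2}.
\]

Next we show that $e_2$ is reduced. Let $a,b\in R_{e_2}$ be parallel. Multiplying by the $v_{ij}$ shows that their transversals meet the lower row in the same two sets. Choose $i'$ in one of these and $j'$ in the other. If $a^*a\neq b^*b$, then we may assume that some $x',y'$ lie in one lower non-transversal of $a$, but in different blocks of $b$. List $i,j,x,y$ in increasing order. Some member of $\{i,j\}$ is next to some member of $\{x,y\}$; say $i$ is next to $y$. Then there is $v\in\M_ne_2$ whose non-singleton blocks are $\{i,y\}$ and two transversals starting at $x$ and $j$. Now $av$ has rank $2$ and $bv$ has rank $1$, a contradiction. The same argument, using the $v_i$ and omitting $j$, shows that $e_1$ is reduced. So $e_1$ and $e_2$ are shallow.

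If $a,b\in S$ are distinct, then some two vertices share a block in exactly one of them. According as these are $i,j$ or $i',j'$ or $i,j'$, we have
\[
\{v_{ij}^*a\ze,v_{ij}^*b\ze\}=\{\ze,\alpha\},\quad
\{\ze av_{ij},\ze bv_{ij}\}=\{\ze,\alpha^*\}\quad\text{or}\quad
\{v_i^*av_j,v_i^*bv_j\}=\{e_1,\ze\}.
\]
So $\{e_1,e_2\}$ is a test set. The middle equation also shows that every non-trivial congruence of $R$ contains $(\ze,\alpha^*)$, so \eqref{eq:pi} holds.

Finally, $e_1$ is flat and $U_{e_1}=\{e_1,\ze\}$, so $d_{e_1}(m)=\ell_{e_1}$. We have $U_{e_2}=\{e_2\}$, because the non-units of $e_2Se_2$ are flat, and the transposition $g$, if present, has $e_1g\neq e_1$. As $G_{e_2}$ fixes both points of $e_2L$, we have $d_{e_2}(1)=\infty$ and $d_{e_2}(m)=\ell_{e_2}$ for $m\geq2$. Theorem \ref{thm:main} gives $\deg(S)=|R|+1+\ell_{e_1}+\ell_{e_2}$.
\end{proof}

\section{Right congruences of the Brauer monoid}\label{sect:B}

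For the rest of the paper, $M=\B_n$ with $n=2k\geq4$. From $p_r=\binom nr(n-r-1)!!$, with $(-1)!!=1$, we obtain
\begin{equation}\label{eq:p}
p_0=(n-1)!!,\qquad p_2=kp_0,\qquad 3p_4=\tbinom k2p_0,\qquad\text{and}\qquad 30p_6=2\tbinom k3p_0\ \text{ for $n\geq6$.}
\end{equation}

\begin{thm}\label{thm:rc}
We have $\degrc(\B_6)=\deg(\B_6)+30=181$. For every other $n=2k\geq4$,
\[
\degrc(\B_n)=\deg(\B_n)+3p_4=1+(k^2+k+1)(n-1)!!.
\]
\end{thm}

We will compare monogenic acts with the sub-acts of a single act $F$, whose points are labellings of perfect matchings. Two particular labellings give the upper bound (Section \ref{subsect:Bup}), and a local argument shows that one of them is always optimal (Section \ref{subsect:Blow}).

\subsection{Decorations}

For an act $X$, write $X_r=X_{e_r}$. Every point $x$ lies in a layer: take the least $r$ with $x\in XD_r$, and use $D_r=L_{e_r}R_{e_r}$. Lemmas \ref{lem:layer} and \ref{lem:M} therefore give
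\begin{equation}\label{eq:count}
|X|=|XK|+\sum_{r>0}|X_r|\,p_r.
\end{equation}
If $X$ is a sub-act of an act $F$, then $X_r=X\cap F_r$, because $x=fu$ implies $x=xu^*u$.

Let $\tau$ be the transposition in $G_2$, so that $e_2Me_2=\{e_2,\tau,\ze\}$. This monoid acts on $W=\{0,1,+,-\}$ as follows: $0$ and $1$ are fixed points, $\tau$ swaps $+$ and $-$, and $\ze$ sends $\pm$ to $0$. Let $F$ be the corresponding coinduced act (cf.~\cite{Steinberg}):
\[
F=\{f:Me_2\to W\mid f(vt)=f(v)t\text{ for all }t\in e_2Me_2\},\qquad (fs)(v)=f(sv).
\]

A \emph{decoration} of a set of even size gives each of its perfect matchings a colour, $0$ or $1$, and orients some (possibly none) of the edges of each matching of colour $0$. An edge may be treated differently in different matchings. Given a set $\kappa$ of disjoint edges, the \emph{restriction along $\kappa$} is the decoration of the remaining points obtained by keeping the matchings that contain $\kappa$, and deleting $\kappa$ from each.

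For $r\geq2$, we identify $Fe_r$ with the set of decorations of $\{1,\ldots,r\}$. Indeed, the members of $Fe_r$ correspond to the equivariant maps $f:e_rMe_2\to W$. An element of $e_rMe_2$ of rank $0$ is determined by a perfect matching of the upper vertices $1,\ldots,r$, and the value of $f$ there is the colour. An element $v$ of rank $2$, with transversals $\{i,1'\}$ and $\{j,2'\}$, amounts to the matching $v\ze$ together with a directed edge $(i,j)$ in it. We orient this edge from $i$ to $j$ precisely when $f(v)=+$.

Under this identification, if $f\in Fe_r$ and $u\in e_rMe_j$ has rank $j$, then $fu$ is a restriction of $f$ to $j$ points, relabelled by the transversals of $u$. Every relabelled restriction arises in this way. Also, $FK=\{\mathbf0,\mathbf1\}$ consists of the two constant maps, $Fe_2$ is a copy of $W$, and $|F_2|=2$.

A matching is \emph{active} if it has an oriented edge. A decoration is \emph{plain} if no matching is active. On four points, the \emph{path} with source $s$ and sink $t$ is the following decoration. All three matchings have colour $0$; every edge at $s$ points away from $s$; every edge at $t$ points towards $t$; and the sixth edge is not oriented. All three matchings of a path are active.

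\begin{lemma}\label{lem:four}
The members of $Fe_4\sm F_4$ are $\mathbf0$, $\mathbf1$ and the paths.
\end{lemma}

\begin{proof}
Since $I_{<4}=Me_2M$, these members are the points $wu$ with $w\in Fe_2=W$ and $u\in e_2Me_4$. Such a point is constant unless $w=\pm$ and $\rank(u)=2$. Replacing $u$ by $\tau u$ if necessary, we may then assume that $w=+$. Let $u$ have transversals $\{1,s'\}$ and $\{2,t'\}$, and let $v\in e_4Me_2$ correspond to the directed edge $(i,j)$. Then $(wu)(v)=+$ exactly when $uv=e_2$. Following the strands, this happens exactly when $i=s$ or $j=t$.
\end{proof}

On six points we use the labels $(i,\alpha)$, with $i\in\{1,2,3\}$ read modulo $3$, and $\alpha=\pm1$. Let $\omega$ be the matching with edges $\omega_i=\{(i,1),(i,-1)\}$, and call the other twelve edges \emph{cross edges}. Six matchings share exactly one edge with $\omega$. The remaining eight are
\[
\mu_\alpha=\big\{\{(i,\alpha_i),(i+1,-\alpha_{i+1})\}:i=1,2,3\big\}\qquad\text{for $\alpha\in\{\pm1\}^3$.}
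\]
They form the vertices of a cube whose edges correspond to the cross edges: each cross edge lies in two of the $\mu_\alpha$, and these differ in one coordinate.

\begin{lemma}\label{lem:six}
Let $g$ be a decoration of six points with both an active and an inactive matching. Suppose each restriction of $g$ to four points is plain or a path. Then $g\in F_6$, and the $\S_6$-orbit of $g$ has size at least $30$.
\end{lemma}

\begin{proof}
Label the points so that $\omega$ is inactive, and write $g_\varepsilon$ for the restriction along an edge $\varepsilon$. Each $g_{\omega_i}$ has an inactive matching, so is plain. Since $g$ is not plain, $g_\varepsilon$ is a path for some cross edge $\varepsilon$.

Consider any such $\varepsilon$, and the matching $\{\varepsilon,\omega_i,\varepsilon'\}$, where $\omega_i$ is the edge of $\omega$ disjoint from $\varepsilon$. In this matching $\varepsilon'$ is not oriented, as $g_{\omega_i}$ is plain. So the source and sink of $g_\varepsilon$ are the ends of $\omega_i$. Consequently, in each $\mu_\alpha$ containing $\varepsilon$, the other two edges are oriented. The restrictions along those two edges are then not plain, and so are paths. As the cube is connected, $g_\varepsilon$ is a path for every cross edge $\varepsilon$.

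Thus $\omega$ is the only inactive matching, and the stabiliser of $g$ lies in that of $\omega$, which has order $48$. The only transpositions preserving $\omega$ swap the ends of some $\omega_i$. Such a transposition fixes a matching $\{\varepsilon,\omega_i,\varepsilon'\}$ as above, and reverses its oriented edge $\omega_i$. So no transposition fixes $g$. In particular the stabiliser has order at most $24$, and the orbit has size at least $30$.

Finally, suppose $g=fu$ with $f\in F$ and $u\in I_{<6}$. We may assume that $u=ue_6$. Then $u$ has a block $\{i',j'\}$ with $i,j\leq6$, and the transposition $(i\,j)\in G_6$ fixes $g$. This is impossible, so $g\in F_6$.
\end{proof}

\subsection{Upper bound}\label{subsect:Bup}

Let $f_4$ be the following decoration of four points. The matching $\{12,34\}$ has colour $1$. The other two have colour $0$, and all their edges point from $\{1,2\}$ to $\{3,4\}$. By Lemma \ref{lem:four} we have $f_4\in F_4$. Its stabiliser is $\langle(1\,2),(3\,4)\rangle$, of index $6$. So \eqref{eq:count} gives
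\begin{equation}\label{eq:f4}
|f_4M|=2+2p_2+6p_4.
\end{equation}

For $n\geq6$, define a decoration $f_6$ of six points by giving $\omega$ colour $1$, giving all other matchings colour $0$, and orienting edges as follows.
\begin{itemize}
\item In the matching containing $\omega_i$ and $\{(i+1,\alpha),(i+2,\beta)\}$, orient only $\omega_i$, away from $(i,\alpha\beta)$. The third edge has signs $-\alpha,-\beta$, so it gives the same rule.
\item In $\mu_\alpha$, orient each edge from $(i,\alpha_i)$ to $(i+1,-\alpha_{i+1})$ if $\alpha_1\alpha_2\alpha_3=-1$, and the other way if $\alpha_1\alpha_2\alpha_3=1$.
\end{itemize}
The restriction along each $\omega_i$ is plain, with exactly one matching of colour $1$. Next consider the cross edge $\{(2,\alpha_2),(3,-\alpha_3)\}$. It lies in one matching containing $\omega_1$, and in $\mu_\alpha$ for $\alpha_1=\pm1$. In all three, the edge at $(1,-\alpha_2\alpha_3)$ points away from that vertex, and the edge at $(1,\alpha_2\alpha_3)$ points towards that vertex. By cyclic symmetry, for $\{i,j,l\}=\{1,2,3\}$, the restriction along $\{(i,\alpha),(j,\beta)\}$ is the path with source $(l,\alpha\beta)$ and sink $(l,-\alpha\beta)$.

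These restrictions determine $f_6$. Their description is invariant under permuting $\{1,2,3\}$, and under swapping the ends of an even number of the $\omega_i$. So the stabiliser of $f_6$ has order at least $24$. By Lemma \ref{lem:six}, we have $f_6\in F_6$, and its orbit has size exactly $30$. By Lemma \ref{lem:four}, the set $f_6M\cap F_4$ consists of the three plain decorations with exactly one matching of colour $1$. Hence
\begin{equation}\label{eq:f6}
|f_6M|=2+2p_2+3p_4+30p_6.
\end{equation}

Neither act is faithful, since all elements of $R$ act alike. We correct this by replacing the point $\mathbf1$ by a copy of $R$.

\begin{prop}\label{prop:Bup}
If $f=f_r$, with $r\in\{4,6\}$ and $r\leq n$, then $\degrc(M)\leq|fM|+p_0-1$.
\end{prop}

\begin{proof}
For $a,b\in e_rM$, write $a\sim b$ if either $fa=fb\neq\mathbf1$, or else $fa=fb=\mathbf1$ and $\ze a=\ze b$. This equivalence has at most $|fM|+p_0-1$ classes. We claim that it is a congruence of the monogenic act $e_rM$.

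Let $a\in e_rM$ have rank $j$, and write $a=uv$ with $u\in L_{e_j}$ and $v\in R_{e_j}$. Then $u=av'\in e_rMe_j$. If $j\leq2$, then $fu\in Fe_2$. If $j\geq4$, then $fu$ is a relabelled restriction of $f$, and so either lies in $F_j$ or is a path. The points $g\in F$ using only colour $0$, meaning that $gL=\{\mathbf0\}$, form a sub-act. So one of the following holds:
\begin{itemize}
\item[(a)] $fa$ uses only colour $0$;
\item[(b)] $j\leq2$ and $fa=\mathbf1$;
\item[(c)] $j\geq4$ and $fu\in F_j$.
\end{itemize}
In case (c), the point $fa=(fu)v$ lies in the layer at $e_j$, so $fa\neq\mathbf1$. By Lemmas \ref{lem:layer} and \ref{lem:M}, it determines $j$ and the $\H$-class of $v$, and hence the $\L$-class of $a$.

Now let $a\sim b$ and $s\in M$. We must show that $\ze as=\ze bs$ when $fas=\mathbf1$. This is clear if $fa=\mathbf1$. Otherwise $a$ and $b$ both satisfy (c), so $a\mathrel\L b$, and $as\mathrel\L bs$. Since $as$ and $bs$ must satisfy (b), they are flat. Thus $\{\ze as\}=Ras=Rbs=\{\ze bs\}$, proving the claim.

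By Theorem \ref{thm:EMRT}, a non-trivial congruence on $M$ collapses $L$, or collapses $R$, or contains $(e_2,\tau)$. The act $e_rM/{\sim}$ maps onto $fM$, where $fL=\{\mathbf0,\mathbf1\}$ and $\tau$ moves the point $+$. So its kernel neither collapses $L$ nor contains $(e_2,\tau)$. Finally, choose $a\in e_rM$ with $fa=\mathbf1$. The elements $ax$, for $x\in R$, are pairwise inequivalent, as $\ze ax=x$. So the act is faithful.
\end{proof}

\subsection{Lower bound}\label{subsect:Blow}

Call $f\in F$ \emph{mixed} if it has both an active matching and a matching of colour $1$.

\begin{lemma}\label{lem:mixed}
If $X=xM$ is a faithful act, then $|X|\geq|fM|+p_0-1$ for some mixed $f\in F$.
\end{lemma}

\begin{proof}
By faithfulness, there is $y\in Xe_2$ with $y\tau\neq y$. Neither $y$ nor $y\tau$ lies in $X\ze$, as $\ze\tau=\ze$. Define $\phi:Xe_2\to W$ by $\phi(y)=+$ and $\phi(y\tau)=-$, and for all other $w$ by
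\[
\phi(w)=\begin{cases}0&\text{if $w\ze=y\ze$}\\1&\text{otherwise.}\end{cases}
\]
This commutes with $\tau$ and $\ze$. So sending $w\in X$ to the function $v\mapsto\phi(wv)$ defines a morphism of acts $X\to F$. Let $f$ be the image of $x$.

We have $|X\ze|\geq2$, since otherwise all elements of $L$ would act alike. So $\phi$ takes the values $+$ and $1$. As $Xe_2=xMe_2$, so does $f$, which is therefore mixed. Moreover, $|XK|\geq p_0+1$, by Proposition \ref{prop:low}, Lemma \ref{lem:M}(ii) and \eqref{eq:pi}. The morphism maps $X$ onto $fM$, and $XK$ into $\{\mathbf0,\mathbf1\}$. Hence $|X|-|XK|\geq|fM|-2$, and the result follows.
\end{proof}

\begin{prop}\label{prop:Blow}
If $f\in F$ is mixed, then either $|fM|\geq|f_4M|$, or else $n\geq6$ and $|fM|\geq|f_6M|$.
\end{prop}

\begin{proof}
Put $X=fM$, so that $|XK|=|X_2|=2$. Call two perfect matchings \emph{adjacent} if they share all but two edges. This defines a connected graph, since $\S_n$ is generated by transpositions.

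Both colours occur in $f$, so they occur on two adjacent matchings, and hence in some restriction to four points. This restriction lies in $F_4$, by Lemma \ref{lem:four}. Its stabiliser fixes a matching, so its orbit has size at least $3$. Thus $|X_4|\geq3$.

\medskip\noindent\textbf{Case 1.} Suppose some restriction $g$ to four points is neither plain nor a path. Then $g\in X_4$. Its stabiliser does not contain $V_4$, since every edge is reversed by an element of $V_4$. So its orbit has size at least $4$. If $g$ uses only one colour, then this orbit differs from the one above, and $|X_4|\geq7$. If $g$ uses both colours, then its stabiliser is a proper subgroup of a dihedral group of order $8$, and $|X_4|\geq6$. In either case $|X|\geq|f_4M|$, by \eqref{eq:count} and \eqref{eq:f4}.

\medskip\noindent\textbf{Case 2.} Suppose every restriction to four points is plain or a path. Matchings of colour $1$ are inactive, so some active matching $\mu$ is adjacent to an inactive matching $\nu$. The restriction along $\mu\cap\nu$ is not a path, so it is plain. Hence $\mu$ has an oriented edge $\varepsilon\in\mu\cap\nu$, and in particular $n\geq6$. Lemma \ref{lem:six} applies to the restriction along $(\mu\cap\nu)\sm\{\varepsilon\}$, and gives $|X_6|\geq30$. So $|X|\geq|f_6M|$, by \eqref{eq:count} and \eqref{eq:f6}.
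\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rc}]
Recall that $\deg(\B_n)=1+p_0+2p_2+3p_4$. Combining Lemma \ref{lem:mixed} and Propositions \ref{prop:Bup} and \ref{prop:Blow} with \eqref{eq:f4} and \eqref{eq:f6}, we obtain
\[
\degrc(\B_n)-\deg(\B_n)=\begin{cases}3p_4&\text{if $n=4$}\\ \min(3p_4,30p_6)&\text{if $n\geq6$.}\end{cases}
\]
By \eqref{eq:p}, the ratio of $30p_6$ to $3p_4$ is $2(k-2)/3$. For $k\geq3$, this is less than $1$ only when $k=3$. The stated values now follow from \eqref{eq:p}.
\end{proof}

For $n=4$ the theorem gives $22$, in agreement with the computation reported in \cite[Remark 6.3]{CEM}. It also shows that $\degrc(\B_n)/\deg(\B_n)$ tends to $2$ as $n\to\infty$ through even values.

\begin{thebibliography}{99}

\bibitem{CEF}
P.~J. Cameron, J.~East, D.~FitzGerald, J.~D. Mitchell, L.~Pebody and T.~Quinn-Gregson.
Minimum degrees of finite rectangular bands, null semigroups, and variants of full transformation semigroups.
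\emph{Comb. Theory}, 3(3):Paper No.~16, 2023.

\bibitem{CEM}
R.~Cirpons, J.~East and J.~D. Mitchell.
Minimum transformation representations of diagram monoids.
arXiv:2411.14693, 2024.

\bibitem{DDE}
I.~Dolinka, I.~Djurdjev and J.~East.
Sandwich semigroups in diagram categories.
\emph{Internat. J. Algebra Comput.}, 31(7):1339--1404, 2021.

\bibitem{Easdown}
D.~Easdown.
The minimal faithful degree of a fundamental inverse semigroup.
\emph{Bull. Austral. Math. Soc.}, 35(3):373--378, 1987.

\bibitem{EJK}
J.~East, M.~Johnson and M.~Kambites.
Faithful linear and relational representations of diagram categories and monoids.
arXiv:2605.04630, 2026.

\bibitem{EMRT}
J.~East, J.~D. Mitchell, N.~Ru\v skuc and M.~Torpey.
Congruence lattices of finite diagram monoids.
\emph{Adv. Math.}, 333:931--1003, 2018.

\bibitem{ER}
J.~East and N.~Ru\v skuc.
Congruence lattices of ideals in categories and (partial) semigroups.
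arXiv:2001.01909, 2020.

\bibitem{MS}
S.~Margolis and B.~Steinberg.
On the minimal faithful degree of Rhodes semisimple semigroups.
\emph{J. Algebra}, 633:788--813, 2023.

\bibitem{RS}
J.~Rhodes and B.~Steinberg.
\emph{The $q$-theory of finite semigroups}.
Springer, New York, 2009.

\bibitem{Schein}
B.~M. Schein.
The minimal degree of a finite inverse semigroup.
\emph{Trans. Amer. Math. Soc.}, 333(2):877--888, 1992.

\bibitem{Steinberg}
B.~Steinberg.
A theory of transformation monoids: combinatorics and representation theory.
arXiv:1004.2982, 2010.

\end{thebibliography}
\end{document}
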